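\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title{\textbf{Gradient continuity up to the boundary for widely degenerate
elliptic and parabolic equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We consider the Dirichlet problem for equations modelled on
\[
u_t-\dv\Big((|Du|-1)_+^{p-1}\frac{Du}{|Du|}\Big)=f
\qquad\text{in }\Omega\times(0,T).
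\]
The flux of a solution is known to be continuous in the interior, although the
gradient need not be. We prove that the flux is continuous up to the lateral
boundary, for $C^{1,\mathrm{Dini}}$ domains and boundary values and for
$f\in L^q$, $q>n+2$. More generally, the operator may be any everywhere defined
maximal monotone map which is $C^1$ and elliptic outside a compact convex set
$E$. For solutions with bounded gradient, every continuous function of $Du$
that vanishes on $E$ is then continuous up to the lateral boundary. Under
$p$-growth at infinity with $p\ge2$, we also prove the required gradient bound.
The results include the elliptic case, and they give boundary continuity of the
full gradient for the $(1,p)$-Laplacian.
\end{abstract}

\section{Introduction and statement of the results}

This paper concerns the behaviour near the lateral boundary of weak solutions
$u:\Omega_T\to\R$ to
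\begin{equation}\label{eq:main}
\begin{cases}
u_t-\dv\A(Du)\ni f&\text{in }\Omega_T=\Omega\times(0,T),\\
u=g&\text{on }S_T=\partial\Omega\times(0,T),
\end{cases}
\end{equation}
where $\Omega\subset\R^n$, $n\ge2$, is a bounded $C^1$ domain. We make two
assumptions on the operator.
\begin{itemize}
\item[(H1)] $\A$ is a maximal monotone, possibly multivalued, map defined on
all of $\R^n$.
\item[(H2)] There is a nonempty compact convex set $E$ outside which
$\A(\xi)=\{A(\xi)\}$, where $A\in C^1(\R^n\setminus E;\R^n)$ and
$DA(\xi)\zeta\cdot\zeta>0$ for all $\zeta\ne0$.
\end{itemize}
Continuous monotone fields and subdifferentials of finite convex functions
satisfy (H1). On $E$ nothing but monotonicity is required, and $\A$ need not
have a potential. The main examples are
\begin{align}
\A(\xi)&=(|\xi|-1)_+^{p-1}\frac{\xi}{|\xi|},&E&=\{|\xi|\le1\},\label{eq:ex1}\\
\A(\xi)&=\partial|\cdot|(\xi)+|\xi|^{p-2}\xi,&E&=\{0\}.\label{eq:ex2}
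\end{align}
For \eqref{eq:ex1} with $f=0$, every $1$-Lipschitz function of $x$ solves the
equation. So one can only ask for the continuity of $\mathcal K(Du)$, where
$\mathcal K$ is continuous and vanishes on $E$.

Let us recall what is known about this question. For elliptic equations,
interior continuity was proved by Santambrogio and Vespri \cite{SV} in the
plane and by Colombo and Figalli \cite{CF} in all dimensions; see also Mooney
\cite{Mo}. B\"ogelein, Duzaar, Giova and Passarelli di Napoli treated elliptic
and parabolic systems with the structure \eqref{eq:ex1} in \cite{BDGP1,BDGP2},
and Strunk \cite{St} considered parabolic equations with more general convex
degeneracy sets. For operators like \eqref{eq:ex2} we refer to Tsubouchi
\cite{Ts}. All these theorems are interior ones. At the boundary, Brasco
\cite{Br} proved a global Lipschitz bound for the elliptic Neumann problem for
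\eqref{eq:ex1}. Boundary continuity of the gradient is classical for equations
of $p$-Laplace type, by the work of Lieberman \cite{Li1,Li2}; see \cite{An} for
a recent treatment with Orlicz growth. That theory rests on a bound for the
ratio of the eigenvalues of $DA$, which fails for both \eqref{eq:ex1} and
\eqref{eq:ex2}. To our knowledge, the continuity of $\mathcal K(Du)$ up to the
boundary has remained open, even for the elliptic equation with the operator
\eqref{eq:ex1} and smooth Dirichlet data.

We prove it under the following assumptions on the data. First,
\begin{equation}\label{eq:f}
f\in L^q(\Omega_T),\qquad n+2<q<\infty .
\end{equation}
Next, $\omega:(0,\infty)\to(0,\infty)$ is nondecreasing with
$\int_0^1\omega(r)\,dr/r<\infty$, and $\nu$ is the inner unit normal. We assume
that there is $r_0\in(0,1]$ such that, for $y\in\partial\Omega$ and $r\le r_0$,
\begin{equation}\label{eq:dom}
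\begin{split}
B_r(y)\cap\{(x-y)\cdot\nu(y)>r\omega(r)\}&\subset B_r(y)\cap\Omega\\
&\subset\{(x-y)\cdot\nu(y)>-r\omega(r)\}.
\end{split}
\end{equation}
Finally, $g$ and $Dg$ are bounded and continuous on $\R^n\times[0,T]$, and
\begin{equation}\label{eq:g}
|g(x,t)-g(y,s)-Dg(y,s)\cdot(x-y)|\le r\omega(r)
\end{equation}
whenever $(x,t),(y,s)\in S_T$, $|x-y|\le r\le r_0$ and $|t-s|\le r^2$. These
conditions hold if $\partial\Omega$ and $g$ are of class $C^{1,\mathrm{Dini}}$
with respect to the parabolic distance. Weak solutions are defined in Section
\ref{sec:prelim}. Limits, suprema and infima of measurable functions are always
essential ones.

\begin{thm}\label{thm:cont}
Assume \textup{(H1)}, \textup{(H2)} and \eqref{eq:f}--\eqref{eq:g}. Let $u$ be
a weak solution of \eqref{eq:main} with $Du\in L^\infty(\Omega_T)$. Then at
every $z_0=(x_0,t_0)\in\overline\Omega\times(0,T)$ one of the following holds,
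as $z\to z_0$ in $\Omega_T$:
\begin{itemize}
\item[\textup{(i)}] $\dist(Du(z),E)\to0$;
\item[\textup{(ii)}] $Du(z)$ converges to a point of $\R^n\setminus E$.
\end{itemize}
Consequently,
\[
\mathcal K(Du)\in C^0\big(\overline\Omega\times(0,T)\big)
\qquad\text{for every }\mathcal K\in C^0(\R^n)\text{ vanishing on }E.
\]
If $z_0\in S_T$ and the line $Dg(z_0)+\R\,\nu(x_0)$ does not meet $E$, then
\textup{(ii)} holds.
\end{thm}

The proof studies the set of cluster values of $Du$ at $z_0$. If this set is
not contained in $E$, it has an exposed point $\xi\notin E$. As in
\cite{CF,Mo}, truncated directional derivatives are subsolutions, and the weak
Harnack inequality produces a blow-up limit equal to $\xi\cdot x$. In the
interior, a small perturbation argument in the spirit of Savin \cite{Sa} then
gives (ii). This part follows known lines, and we include it because we need it
for general $\A$.

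At the boundary the normal derivative has no prescribed values, so the weak
Harnack inequality can only be used at the scale of the distance to
$\partial\Omega$. The affine limit is therefore obtained around moving centres,
at scales that may be much smaller than their distance from $z_0$. We connect
the different scales by Proposition \ref{prop:bdry}: a one-sided bound by an
affine function with slope outside $E$ persists at all smaller scales. Together
with a Hopf lemma for blow-up limits, this replaces Krylov's boundary estimate
\cite{Kr}. We never flatten the boundary or differentiate along it.

Theorem \ref{thm:cont} has no growth condition, so it applies to
\eqref{eq:ex1} and \eqref{eq:ex2} for every $p>1$ once $Du$ is bounded. Our
second result supplies this bound when $p\ge2$. We assume that, for some
$R_0,\Lambda_0\ge1$ with $E\subset B_{R_0}$,
\begin{equation}\label{eq:growth}
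DA(\xi)\zeta\cdot\zeta\ge\Lambda_0^{-1}|\xi|^{p-2}|\zeta|^2,\qquad
|DA(\xi)|\le\Lambda_0|\xi|^{p-2}\qquad\text{if }|\xi|\ge R_0 .
\end{equation}

\begin{thm}\label{thm:lip}
Assume \textup{(H1)}, \textup{(H2)}, \eqref{eq:f}--\eqref{eq:g}, and
\eqref{eq:growth} with $p\ge2$. If $u$ is a bounded weak solution of
\eqref{eq:main}, then
\[
Du\in L^\infty\big(\Omega\times(t_1,t_2)\big)\qquad\text{for all }0<t_1<t_2<T.
\]
In particular, all the conclusions of Theorem \ref{thm:cont} hold.
\end{thm}

Solutions of $-\dv\A(Du)\ni f$ are time-independent solutions of
\eqref{eq:main}. For them the two theorems give
$\mathcal K(Du)\in C^0(\overline\Omega)$.

The Dini condition on $g$ cannot be replaced by $g\in C^1$, already for
$A(\xi)=\xi$ and $E=\{0\}$. Indeed, let $F(w)=w\sin\log\log(i/w)$ for small
$w=x_1+ix_2$ with $x_2\ge0$. Then
\[
F'(w)=\sin\log\log(1/|w|)+O\big(1/\log(1/|w|)\big).
\]
The harmonic function $\operatorname{Im}F$ is Lipschitz and has a $C^1$ trace,
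but its normal derivative has no limit at $0$. We do not obtain an explicit
modulus of continuity, and our method is scalar. For systems with general
Dirichlet data, even the $p$-Laplacian is only partly understood; see
\cite{GWZ}.

\subsection{Motivation}

The operator \eqref{eq:ex1} arises in congested transport \cite{BCS}, where
$A(Du)$ is the optimal traffic flow. It also describes filtration through a
porous medium in which the fluid moves only if the pressure gradient exceeds a
threshold. There the Dirichlet condition prescribes the pressure on the wall,
and the flux through the wall is the quantity one measures. The equation alone
gives this flux only a weak meaning. Our results show that it is a continuous
function. They also show that the stagnant region $\{|Du|\le1\}$ stays away from
every boundary point where the tangential gradient of $g$ has length greater
than $1$.

For $p=2$, the operator \eqref{eq:ex2} governs the flow of a Bingham fluid
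along a pipe. Since $E=\{0\}$, we may take $\mathcal K(\xi)=\xi$. Thus $Du$
itself is continuous up to the wall, including the points where a rigid zone
touches it.

\medskip
Section \ref{sec:prelim} collects the notation and the linear estimates that we
use. Section \ref{sec:apriori} contains two interior estimates and the boundary
estimate. Theorems \ref{thm:cont} and \ref{thm:lip} are proved in Sections
\ref{sec:cont} and \ref{sec:lip}.

\section{Notations and preliminaries}\label{sec:prelim}

The letters $c,C$ denote positive constants that may change from line to line.
We write $z=(x,t)$, $x=(x',x_n)$ and $D_eu=Du\cdot e$, and we use the centred
cylinders
\[
Q_r(z)=B_r(x)\times(t-r^2,t+r^2),\qquad Q_r=Q_r(0).
\]
We set $h_E(e)=\max_{\xi\in E}\xi\cdot e$ and $\kappa=1-\frac{n+2}{q}\in(0,1)$.
For $z=(y,s)\in S_T$, let $\ell(z)$ be the component of $Dg(z)$ orthogonal to
$\nu(y)$. By \eqref{eq:dom}, after multiplying $\omega$ by a constant, we may
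replace $Dg(y,s)$ by $\ell(y,s)$ in \eqref{eq:g}.

A map satisfying (H1) is locally bounded and upper semicontinuous, with compact
convex values. Conversely, a monotone map with nonempty values and these
properties is maximal. We extend $A$ to $\R^n$ as the Borel selection of $\A$
of least norm.

\begin{defn}
Let $D\subset\R^n$ be bounded and open, and let $I$ be a bounded open interval.
A function $u\in C^0(I;L^2(D))\cap L^p(I;W^{1,p}(D))$ is a \emph{weak solution}
in $D\times I$ if there is $\sigma\in L^{p'}(D\times I;\R^n)$ such that
$\sigma\in\A(Du)$ a.e.\ and
\[
\int_{D\times I}(u\varphi_t-\sigma\cdot D\varphi+f\varphi)\,dz=0
\qquad\text{for all }\varphi\in C_0^\infty(D\times I).
\]
A weak solution in $\Omega_T$ solves \eqref{eq:main} if moreover
$(u-g)(\cdot,t)\in W_0^{1,p}(\Omega)$ for a.e.\ $t$. When $Du$ is bounded, so
is $\sigma$, and we take $p=2$.
\end{defn}

If $u$ is a solution, then $r^{-1}(u(x_0+rx,t_0+r^2t)-c)$ is a solution for the
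same $\A$. Its datum has $L^q$ norm at most $r^\kappa\|f\|_{L^q}$. Testing an
equation with functions of its solution is justified, as usual, by Steklov
averages.

\begin{rem}\label{rem:reduction}
In Theorem \ref{thm:cont} we may assume \eqref{eq:growth} with $p=2$. Choose
$R>\|Du\|_{L^\infty}$ with $E\subset B_R$, and $\chi\in C_0^\infty(B_{3R};[0,1])$
equal to $1$ on $B_{2R}$. The field $\Phi(\xi)=(|\xi|-R)_+^2\,\xi/|\xi|^2$ is
$C^1$. It satisfies $0\le D\Phi\le\mathrm{Id}$, and $D\Phi\ge\frac14\mathrm{Id}$
outside $B_{2R}$. For large $N$, the map $\chi\A+N\Phi$ therefore satisfies (H2)
and \eqref{eq:growth} with $p=2$. It is monotone in a neighbourhood of each
point, hence monotone, and it is maximal by the criterion above. It agrees with
$\A$ on $B_R$.
\end{rem}

From now on we assume \eqref{eq:growth} for some $p\ge2$. Integration along
rays gives
\begin{equation}\label{eq:pgrowth}
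|\sigma|\le C(1+|\eta|^{p-1}),\qquad\sigma\cdot\eta\ge c|\eta|^p-C
\qquad\text{for }\sigma\in\A(\eta).
\end{equation}
In the next lemma only one of the two slopes has to avoid $E$.

\begin{lem}\label{lem:coercive}
For every $\delta>0$ there is $c_\delta>0$ such that, if
$\dist(\xi,E)\ge\delta$, $\eta\in\R^n$ and $\sigma\in\A(\eta)$, then
\[
(\sigma-A(\xi))\cdot(\eta-\xi)\ge c_\delta|\eta-\xi|^2 .
\]
If $p=2$, we also have $|\sigma-A(\xi)|\le c_\delta^{-1}|\eta-\xi|$.
\end{lem}

\begin{proof}
Let $E'=\{\dist(\cdot,E)\le\delta/2\}$ and $s=|\eta-\xi|>0$. The part of the
segment $[\xi,\eta]$ outside $E'$ has length at least
\[
\max\big\{\min\{s,\delta/2\},\,s-\operatorname{diam}E'\big\}\ge c\,s .
\]
The component of $\A$ in the direction of the segment is nondecreasing along
it. Outside $E'$ its derivative is at least $c(\delta)$, by (H2) and
\eqref{eq:growth}. This proves the first inequality.

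If $p=2$, then $DA$ is bounded outside $E'$. This gives the second inequality
when the segment misses $E'$. Otherwise $s\ge\delta/2$, and the segment meets
$E'$ in an interval on which $\A$ is bounded. Hence
$|\sigma-A(\xi)|\le C(1+s)\le Cs$.
\end{proof}

\subsection{Linear parabolic estimates}

Let $Q=B\times I$, where $B$ is a ball. Let $w$ belong locally to
$L^\infty(I;L^2(B))\cap L^2(I;W^{1,2}(B))$, and let the vector field $a$ satisfy
\begin{equation}\label{eq:structure}
a\cdot Dw\ge\lambda|Dw|^2,\qquad|a|\le\lambda^{-1}|Dw|
\end{equation}
for some $\lambda>0$. Given $F\in L^q(Q;\R^n)$ and $h\in L^{q/2}(Q)$, we consider
\begin{equation}\label{eq:linear}
w_t-\dv a=\dv F+h,\qquad\mu:=\|F\|_{L^q(Q)}+\|h\|_{L^{q/2}(Q)} .
\end{equation}
Subsolutions and supersolutions satisfy \eqref{eq:linear} with $\le$ and $\ge$.
The following statements belong to the De Giorgi--Nash--Moser theory; see
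\cite{AS,Tr} and \cite[Chapter VI]{Li3}. The form of (b) follows from the usual
one by a finite chain of cylinders.

\begin{lem}\label{lem:DGNM}
Let $Q',Q^-,Q^+\Subset Q$ be cylinders, and let $Q^-$ end strictly before $Q^+$
begins. There are $C$ and $\alpha>0$, depending only on $n,q,\lambda$ and the
cylinders, such that:
\begin{itemize}
\item[\textup{(a)}] subsolutions satisfy
$\sup_{Q'}w\le C(\|w_+\|_{L^2(Q)}+\mu)$;
\item[\textup{(b)}] nonnegative supersolutions satisfy
$\int_{Q^-}w\,dz\le C(\inf_{Q^+}w+\mu)$;
\item[\textup{(c)}] solutions satisfy
$\|w\|_{C^\alpha(Q')}+\|Dw\|_{L^2(Q')}\le C(\|w\|_{L^\infty(Q)}+\mu)$.
\end{itemize}
\end{lem}

If $p=2$ and $\xi\notin E$, Lemma \ref{lem:coercive} shows that
$w=u-\xi\cdot x$ and $a=\sigma-A(\xi)$ satisfy \eqref{eq:structure} for every
solution $u$. The maximum principle needs only the first half of
\eqref{eq:structure}.

\begin{lem}\label{lem:max}
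Let $w\in L^p(I;W^{1,p}(D))$ satisfy $w_t-\dv a=h$ in $D\times I$, where
$a,h\in L^{p'}$, $h\le f$ and $a\cdot Dw\ge\lambda|Dw|^2$. Suppose that
$w_+\in L^p(I;W_0^{1,p}(D))$ and that $w_+$ vanishes at the initial time. Then
\[
w\le C(n,q,\lambda,|D\times I|)\,\|f\|_{L^q(D\times I)},
\]
where $C$ is nondecreasing in its last argument.
\end{lem}

\begin{proof}
Let $k\ge0$ and $m=2(n+2)/n$. Test with $(w-k)_+$ and use the parabolic Sobolev
inequality \cite[Chapter I, Proposition 3.1]{DB}. This gives
$\|(w-k)_+\|_{L^m}^2\le C\int|f|(w-k)_+\,dz$. Hence, for $k'>k$,
\[
(k'-k)\,|\{w>k'\}|^{1/m}\le C\|f\|_{L^q}\,|\{w>k\}|^{1-1/m-1/q}.
\]
Since $1-1/m-1/q>1/m$, Stampacchia's iteration yields the claim.
\end{proof}

\section{\textit{A priori} estimates}\label{sec:apriori}

To differentiate the equation, we compare $u$ with solutions of nondegenerate
Cauchy--Dirichlet problems. Only functions of the gradient that vanish on $E$
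will converge strongly. For the operator \eqref{eq:ex1}, this scheme is used in
\cite[Section 4]{AP} and \cite{BDGP2}.

Let $u$ be a weak solution in $Q=B\times I$, where $B$ is a ball. Let
$\varrho_\eps$ be an even mollifier supported in $B_\eps$, $0<\eps<1$, and put
\[
A_\eps(\xi)=(A*\varrho_\eps)(\xi)+\eps\xi .
\]
This field is smooth and satisfies \eqref{eq:pgrowth} uniformly in $\eps$.
Moreover,
\begin{equation}\label{eq:nondeg}
DA_\eps(\xi)\zeta\cdot\zeta\ge c_\eps(1+|\xi|)^{p-2}|\zeta|^2,\qquad
|DA_\eps(\xi)|\le C_\eps(1+|\xi|)^{p-2}.
\end{equation}
By the theory of monotone operators \cite[Chapter 2]{Lio}, there is a weak
solution of
\[
\partial_tu_\eps-\dv A_\eps(Du_\eps)=f\qquad\text{in }Q
\]
such that $u_\eps-u$ has zero initial and lateral values. Under
\eqref{eq:nondeg} and \eqref{eq:f}, its gradient is locally bounded; see
\cite[Chapter VIII]{DB} and \cite{KM}. We use this fact only qualitatively.

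Fix $\phi\in C^2(\R)$ with $\phi=0$ on $(-\infty,0]$, $0<\phi'\le1$ on
$(0,\infty)$ and $0\le\phi''\le1$. We write $\phi_k(s)=\phi(s-k)$.

\begin{lem}\label{lem:approx}
The functions $u_\eps$ have the following properties.
\begin{itemize}
\item[\textup{(a)}] $\|Du_\eps\|_{L^p(Q)}\le C(\A,Q)\,(1+\|Du\|_{L^p(Q)})$.
\item[\textup{(b)}] Let $\delta>0$, and let $Z_\eps\subset Q$ be the set where
at least one of $Du$, $Du_\eps$ has distance at least $\delta$ from $E$. Then
$\int_{Z_\eps}|Du_\eps-Du|^2\,dz\to0$ as $\eps\to0$.
\item[\textup{(c)}] Let $|e|=1$, $k\in\R$, and let $Q'\Subset Q$ be a cylinder.
Suppose that on $Q'\cap\{D_eu_\eps>k\}$ the matrix $J=DA_\eps(Du_\eps)$ satisfies
$J\zeta\cdot\zeta\ge\lambda|\zeta|^2$ and $|J|\le\lambda^{-1}$. Then
$\phi_k(D_eu_\eps)$ is a subsolution of \eqref{eq:structure}--\eqref{eq:linear}
in $Q'$, with $|F|\le|f|$ and $h=f^2/(4\lambda)$.
\end{itemize}
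\end{lem}

\begin{proof}
Testing the difference of the two equations with $u_\eps-u$ gives
\begin{equation}\label{eq:energy}
\int_Q(A_\eps(Du_\eps)-\sigma)\cdot(Du_\eps-Du)\,dz\le0 .
\end{equation}
Then (a) follows from \eqref{eq:pgrowth} and Young's inequality. For
$\sigma\in\A(\eta)$ we have
\begin{align*}
(A_\eps(\xi)-\sigma)\cdot(\xi-\eta)\ge{}&
\int(A(\xi-y)-\sigma)\cdot(\xi-y-\eta)\,\varrho_\eps(y)\,dy\\
&-C\eps(1+|\xi|^p+|\eta|^p).
\end{align*}
The integral is always nonnegative. Suppose that $\eps\le\delta/2$ and that
$\xi$ or $\eta$ has distance at least $\delta$ from $E$. Then the integral is at
least $c_{\delta/2}|\xi-\eta|^2$, by Lemma \ref{lem:coercive} and Jensen's
inequality. Together with \eqref{eq:energy} and (a), this proves (b).

Spatial difference quotients show that $v=D_eu_\eps$ belongs locally to
$L^2(I;W^{1,2}(B))$ and solves $v_t=\dv(JDv+fe)$. Therefore
\[
\partial_t\phi_k(v)-\dv\big(JD\phi_k(v)\big)
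=\dv\big(\phi_k'(v)fe\big)-\phi_k''(v)\,(JDv+fe)\cdot Dv .
\]
Both $\phi_k'(v)$ and $\phi_k''(v)$ vanish where $v\le k$. Where $v>k$, we have
$(JDv+fe)\cdot Dv\ge-f^2/(4\lambda)$. This proves (c).
\end{proof}

Our first estimate says that a directional derivative which almost reaches its
supremum was close to it, in measure, at earlier times.

\begin{prop}\label{prop:harnack}
Let $p=2$, $|e|=1$ and $k>h_E(e)$. Let $Q^-,Q^+\Subset Q$ be as in Lemma
\ref{lem:DGNM}. If $u$ is a weak solution in $Q$ with $D_eu\le M$ and
$\|f\|_{L^q(Q)}\le1$, then
\[
\int_{Q^-}\big(\phi_k(M)-\phi_k(D_eu)\big)\,dz\le
C\Big(\phi_k(M)-\sup_{Q^+}\phi_k(D_eu)+\|f\|_{L^q(Q)}\Big),
\]
where $C$ does not depend on $u$, $f$ or $M$.
\end{prop}

\begin{proof}
Put $\delta=k-h_E(e)$ and $w_\eps=\phi_k(D_eu_\eps)$. If $\xi\cdot e\ge k$, then
$\dist(\xi,E)\ge\delta$. So Lemma \ref{lem:approx}(b) gives
$w_\eps\to\phi_k(D_eu)$ in $L^2(Q)$. For the same reason, Lemma
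\ref{lem:approx}(c) applies for $\eps\le\delta/2$, with $\lambda$ independent of
$\eps$.

Choose a cylinder $Q'$ over a ball, with $Q^\pm\Subset Q'\Subset Q$. By Lemma
\ref{lem:DGNM}(a),
\[
\sup_{Q'}w_\eps\le M_\eps:=\phi_k(M)+C\|(w_\eps-\phi_k(M))_+\|_{L^2(Q)}
+C\|f\|_{L^q(Q)} .
\]
The middle term tends to $0$. Lemma \ref{lem:DGNM}(b), applied in $Q'$ to
$M_\eps-w_\eps$, gives
\[
\int_{Q^-}(M_\eps-w_\eps)\,dz\le
C\Big(M_\eps-\sup_{Q^+}w_\eps+\|f\|_{L^q(Q)}\Big).
\]
We let $\eps\to0$, using the lower semicontinuity of the supremum under $L^2$
convergence.
\end{proof}

The second estimate is a small perturbation result; compare \cite{Sa,CF}.

\begin{prop}\label{prop:flat}
Let $p=2$, $\xi_0\notin E$ and $\eps>0$. There is $\delta>0$ such that every
weak solution in $Q_1$ with
\[
\sup_{Q_1}|u-c-\xi_0\cdot x|\le\delta\quad\text{for some }c\in\R,
\qquad\|f\|_{L^q(Q_1)}\le\delta,
\]
satisfies $|Du-\xi_0|\le\eps$ a.e.\ in $Q_{1/2}$.
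\end{prop}

\begin{proof}
Let $2d=\dist(\xi_0,E)$. There is $C_1$ such that, if $|\xi-\xi_0|\le d$, every
solution of $v_t=\dv(DA(\xi)Dv)$ in $Q_1$ with $|v|\le1$ satisfies
\[
|Dv(0)|\le C_1,\qquad
\sup_{Q_\theta}|v-v(0)-Dv(0)\cdot x|\le C_1\theta^2\quad\text{for }\theta\le\tfrac12 .
\]
Fix $\theta\le\frac12$ with $C_1\theta^2\le\frac12\theta^{1+\kappa}$. We claim
that there is $\eta_0>0$ with the following property. If $|\xi-\xi_0|\le d$,
$0<\eta\le\eta_0$ and
\[
\sup_{Q_1}|u-c-\xi\cdot x|\le\eta,\qquad\|f\|_{L^q(Q_1)}\le\eta_0\eta,
\]
then there are $c'$ and $\xi'$ with
\begin{equation}\label{eq:improve}
|\xi'-\xi|\le C_1\eta,\qquad
\sup_{Q_\theta}|u-c'-\xi'\cdot x|\le\theta^{1+\kappa}\eta .
\end{equation}

Otherwise, take counterexamples $u_j$ for $\eta_0=1/j$, and set
\[
v_j=\frac{u_j-c_j-\xi_j\cdot x}{\eta_j},\qquad
a_j=\frac{\sigma_j-A(\xi_j)}{\eta_j}.
\]
By Lemmas \ref{lem:coercive} and \ref{lem:DGNM}(c), along a subsequence
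$\xi_j\to\xi$, $v_j\to v$ locally uniformly, and $Dv_j\rightharpoonup Dv$ in
$L^2_{\rm loc}$. By (H2) and Lemma \ref{lem:coercive}, there is a bounded
function $m$ with $m(0+)=0$ such that
\[
|a_j-DA(\xi_j)Dv_j|\le m(\eta_j|Dv_j|)\,|Dv_j| .
\]
Since $\eta_jDv_j\to0$ locally in measure, the right-hand side tends to $0$ in
$L^1_{\rm loc}$. Thus $v_t=\dv(DA(\xi)Dv)$. For large $j$, \eqref{eq:improve}
then holds with $c'=c_j+\eta_jv(0)$ and $\xi'=\xi_j+\eta_jDv(0)$. This
contradiction proves the claim.

Now choose $\eta\le\eta_0$ with $C_1\eta/(1-\theta^\kappa)\le\min\{\eps,d\}$, and
put $\delta=\min\{\eta/2,\eta_0\eta\}$. Given $z=(x,t)\in Q_{1/2}$, rescale
$Q_{1/2}(z)$ to $Q_1$ and iterate the claim. At each step, $\eta$ and the bound
on the datum are both multiplied by $\theta^\kappa$. The slopes stay within
$\min\{\eps,d\}$ of $\xi_0$ and converge. By \eqref{eq:improve}, the continuous
function $u(\cdot,t)$ is differentiable at $x$, and its gradient is their limit.
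\end{proof}

We now turn to the boundary. For $z=(y,s)\in S_T$ and $b\in\R$, set
\[
P_{z,b}(x)=g(z)+\big(\ell(z)+b\,\nu(y)\big)\cdot(x-y).
\]
We also put
\[
\epsilon(r)=\omega(r)+r^\kappa\|f\|_{L^q(\Omega_T)},\qquad
\varpi(r)=\sum_{k\ge0}\epsilon(64^{-k}r).
\]
The Dini condition gives $\varpi(r)\to0$ as $r\to0$. Iterations with one-sided
affine bounds are familiar for uniformly elliptic equations, see for instance
\cite{LW}. They can be used here because only the gradient of the barrier has
to avoid $E$.

\begin{prop}\label{prop:bdry}
Let $u$ be a weak solution of \eqref{eq:main}. Let $\dist(\xi_0,E)\ge3d>0$, and
suppose that
\[
DA(\xi)\zeta\cdot\zeta\ge\lambda|\zeta|^2,\quad|DA(\xi)|\le\Lambda
\quad\text{for }|\xi-\xi_0|\le2d,\qquad K\ge240\,\frac{1+n\Lambda}{\lambda}.
\]
There is $C_0\ge1$, depending only on $n,q,\A$ and $\min\{d,1\}$, with the
following property. Let $z=(y,s)\in S_T$, $r\le r_0$, $r^2<\min\{s,T-s\}$, and
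let $b,\eta$ satisfy
\begin{equation}\label{eq:small}
|\ell(z)+b\,\nu(y)-\xi_0|\le d,\qquad
C_0(1+|\xi_0|+d)\,\varpi(r)\le\eta\le\frac{d}{9K}.
\end{equation}
If $u\le P_{z,b}+\eta r$ in $Q_r(z)\cap\Omega_T$, then
\[
u\le P_{z,b}+9K\eta\rho\quad\text{in }Q_\rho(z)\cap\Omega_T,
\qquad\text{for all }0<\rho\le r .
\]
The corresponding statement holds for lower bounds.
\end{prop}

\begin{proof}
The statement for lower bounds follows by considering $-u$, which solves a
problem of the same type with the operator $-\A(-\,\cdot)$. Choose coordinates
with $\nu(y)=e_n$. Let $\theta=1/64$, $\rho_k=\theta^kr$ and
$\epsilon_k=\epsilon(\rho_k)$. Note that $\epsilon_k<1/4$ by \eqref{eq:small}.
With $C_1=\frac12C_0(1+|\xi_0|+d)$, define
\[
b_0=b,\quad\eta_0=\eta,\qquad b_{k+1}=b_k+K\eta_k,\quad
\eta_{k+1}=\tfrac12\eta_k+C_1\epsilon_k .
\]
By \eqref{eq:small},
\begin{equation}\label{eq:sums}
\sum_k\eta_k\le2\eta+2C_1\varpi(r)\le3\eta,\qquad0\le b_k-b\le3K\eta .
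\end{equation}
We prove by induction that, if $C_0$ is large enough,
\begin{equation}\label{eq:induction}
u\le P_{z,b_k}+\eta_k\rho_k\qquad\text{in }Q_{\rho_k}(z)\cap\Omega_T .
\end{equation}

Assume this for some $k$. Let $D=B_1\cap\rho_k^{-1}(\Omega-y)$ and
\[
v(x,t)=\frac{u(y+\rho_kx,s+\rho_k^2t)-g(z)}{\rho_k},\qquad
\zeta_k=\ell(z)+b_ke_n .
\]
Then $v\le\zeta_k\cdot x+\eta_k$ in $D\times(-1,1)$, and the datum of $v$ has
$L^q$ norm at most $\epsilon_k$. By \eqref{eq:dom}, $x_n>-\epsilon_k$ in $D$ and
$|x_n|\le\epsilon_k$ on $\partial D\cap B_1$. So \eqref{eq:g} gives
\begin{equation}\label{eq:trace}
v\le\zeta_k\cdot x+(1+|b_k|)\epsilon_k\qquad
\text{on }(\partial D\cap B_1)\times(-1,1).
\end{equation}
On $D\times(-1,1)$ consider
\begin{align*}
\varphi(x,t)&=K\big(1-\exp(-x_n-\epsilon_k)\big)+16\big(|x'|^2+t^2\big),\\
\psi(x,t)&=\zeta_k\cdot x+\eta_k\varphi(x,t)+(1+|b_k|)\epsilon_k .
\end{align*}
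We have $\varphi\ge0$ and $|D\varphi|\le K+32\le2K$. By \eqref{eq:small} and
\eqref{eq:sums},
\[
|D\psi-\xi_0|\le d+3K\eta+6K\eta\le2d .
\]
Since $0<x_n+\epsilon_k<2$, it follows that
\[
\psi_t-\dv A(D\psi)=\eta_k\big(\varphi_t-\tr(DA(D\psi)D^2\varphi)\big)
\ge\eta_k\big(K\lambda\exp(-2)-32-32n\Lambda\big)\ge0 .
\]

Outside $Q_{1/2}$ we have $|t|\ge\frac14$, $|x'|\ge\frac14$ or $x_n\ge\frac14$.
In each case $\varphi\ge1$, so $v\le\psi$ there. By \eqref{eq:trace}, $v\le\psi$
on $\partial D\cap B_1$ as well. We may therefore apply Lemma \ref{lem:max} to
$w=v-\psi$, with $a$ equal to the flux of $v$ minus $A(D\psi)$. The required
coercivity comes from Lemma \ref{lem:coercive}, because $\dist(D\psi,E)\ge d$.
We obtain $v\le\psi+C\epsilon_k$, where $C=C(n,q,\A,\min\{d,1\})$.

In $Q_\theta$ we have $\varphi\le K(x_n+\epsilon_k)+32\theta^2$, and
$32\theta^2=\theta/2$. Hence, at the points of $Q_\theta$ with $x\in D$,
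\[
v\le(\zeta_k+K\eta_ke_n)\cdot x+\tfrac12\theta\eta_k
+\big(K\eta_k+1+|b_k|+C\big)\epsilon_k .
\]
Here $K\eta_k\le d$ and $|b_k|\le|\zeta_k|\le|\xi_0|+2d$. So the last term is at
most $\theta C_1\epsilon_k$ if $C_0=128(3+C)$. This is \eqref{eq:induction} for
$k+1$.

Finally, let $\rho_{k+1}<\rho\le\rho_k$. By \eqref{eq:sums} and
\eqref{eq:induction},
\[
u\le P_{z,b}+3K\eta\rho+192\,\eta\rho\le P_{z,b}+9K\eta\rho
\qquad\text{in }Q_\rho(z)\cap\Omega_T .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:cont}}\label{sec:cont}

The proof has five steps. In the first we introduce the blow-up limits. In the
second we show that, if (i) fails, one of them is affine; this settles the
interior case. The third step is a Hopf lemma for blow-up limits. The fourth
transfers bounds from limits with fixed centre to limits with moving centres,
and the fifth combines these facts.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:cont}}]
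By Remark \ref{rem:reduction} we may assume $p=2$. Put
$L=\|Du\|_{L^\infty(\Omega_T)}$ and fix $z_0=(x_0,t_0)$. Let $\Gamma$ be the
intersection, over $r>0$, of the essential ranges of $Du$ on
$Q_r(z_0)\cap\Omega_T$. These ranges are nested compact sets. So $\Gamma$ is
nonempty and compact, and
\begin{equation}\label{eq:cluster}
\dist(Du(z),\Gamma)\to0\qquad\text{as }z\to z_0 .
\end{equation}
For the dichotomy, we must show that $\Gamma$ is a single point unless
$\Gamma\subset E$.

If $x_0\in\Omega$, let $G=\R^n$. If $x_0\in\partial\Omega$, choose coordinates
with $\nu(x_0)=e_n$, and let $G=\{x_n>0\}$ and $\ell_0=\ell(z_0)$.

\medskip
\noindent\textbf{Step 1: blow-up limits.}
Let $Q_r(z)\subset\Omega_T$. Testing the equation with a spatial mollifier of
radius $r$, and using the bounds on $Du$ and $\sigma$, we find
\begin{equation}\label{eq:osc}
\operatorname*{osc}_{Q_r(z)}u\le Cr+Cr^{1+\kappa}\|f\|_{L^q}.
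\end{equation}
Moreover, $|u(x,t)-g(y,t)|\le L|x-y|$ if $y\in\partial\Omega$ is nearest to $x$.
Thus $u$ is continuous on $\overline\Omega\times(0,T)$.

Take $r_j\to0$ and centres $z_j=(y_j,t_j)$. In the interior case we require
$z_j=z_0$. In the boundary case we allow any $z_j\in S_T$ with $z_j\to z_0$. Set
\[
u_j(x,t)=\frac{u(y_j+r_jx,t_j+r_j^2t)-u(z_j)}{r_j},\qquad
x\in\Omega_j=r_j^{-1}(\Omega-y_j).
\]
The data $f_j$ of $u_j$ tend to $0$ in $L^q$. By \eqref{eq:dom} and the
continuity of $\nu$, each compact subset of $G$ lies in $\Omega_j$ for large
$j$. By \eqref{eq:osc}, a subsequence of $u_j$ converges locally uniformly in
$G\times\R$ to a function $U$ with $|DU|\le L$. We call any such $U$ a
\emph{blow-up limit}.

In the boundary case, fix $R,\delta>0$. For large $j$, every
$x\in\Omega_j\cap B_R$ has $x_n>-\delta$. If moreover $x_n\le\delta$, then $x$
is within $2\delta$ of $\partial\Omega_j$, and \eqref{eq:g} gives
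$|u_j-\ell_0\cdot x|\le C\delta$ for $|t|<R^2$. Hence $U$ extends continuously
by $\ell_0\cdot x$ to $\{x_n\le0\}$, and
\begin{equation}\label{eq:unif}
\sup\big\{|u_j-U|(x,t):(x,t)\in Q_R,\ x\in\Omega_j\big\}\to0 .
\end{equation}

Every blow-up limit is a local solution in $G\times\R$ with $f=0$. Indeed, we
may assume that the fluxes $\sigma_j$ converge weakly$^*$ to some $\Sigma$, and
then $U_t=\dv\Sigma$. For $\zeta\in C_0^\infty(G\times\R)$,
\[
\int\zeta\,\sigma_j\cdot Du_j\,dz=
\int\big(\tfrac12u_j^2\zeta_t-u_j\sigma_j\cdot D\zeta+f_ju_j\zeta\big)\,dz
\longrightarrow\int\zeta\,\Sigma\cdot DU\,dz .
\]
So $(\Sigma-\tau)\cdot(DU-\eta)\ge0$ a.e.\ whenever $\tau\in\A(\eta)$. Using a
countable dense subset of the graph of $\A$ and maximality, we get
$\Sigma\in\A(DU)$ a.e.

We shall also need that, for $\xi\notin E$ and $t_*\in\R$,
\begin{equation}\label{eq:forward}
U=\xi\cdot x\ \text{ in }G\times(-\infty,t_*)\quad\Longrightarrow\quad
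U=\xi\cdot x\ \text{ in }G\times\R .
\end{equation}
To see this, note that $W=U-\xi\cdot x$ grows at most linearly in $x$. It
vanishes on $\partial G$ at all times, because the boundary values of $U$ do not
depend on $t$. Test its equation with $W\exp(-|x|)$. Lemma \ref{lem:coercive}
and Young's inequality give
\[
\frac{d}{dt}\int_GW^2\exp(-|x|)\,dx\le C\int_GW^2\exp(-|x|)\,dx,
\]
and \eqref{eq:forward} follows from Gronwall's lemma.

\medskip
\noindent\textbf{Step 2: an affine blow-up limit.}
From now on assume that there is $\xi_1\in\Gamma\setminus E$. Since $E$ is
convex, there is a unit vector $e_*$ with $\xi_1\cdot e_*>h_E(e_*)$. After a
small perturbation, $e_*\cdot e_n\ne0$. For large $R$ we have
$|\xi_1+Re_*|>\max_{\eta\in E}|\eta+Re_*|$. Let $\xi$ maximize
$|\cdot+Re_*|$ on $\Gamma$, and let $e=(\xi+Re_*)/|\xi+Re_*|$.

The set $\Gamma\cup E$ lies in the closed ball with centre $-Re_*$ whose
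boundary passes through $\xi$, and $E$ lies in its interior. Also $e\to e_*$ as
$R\to\infty$. So we can fix $R$ such that
\begin{equation}\label{eq:exposed}
\xi\cdot e>h_E(e),\qquad
\xi\cdot e>\eta\cdot e\ \text{ for all }\eta\in\Gamma\setminus\{\xi\},\qquad
e\cdot e_n\ne0 .
\end{equation}

We now choose a particular blow-up sequence. In the interior case, take any
$r_j\to0$ and put $\bar x=0$. In the boundary case, take Lebesgue points
$(x_j,t_j)\in\Omega_T$ of $Du$ such that $(x_j,t_j)\to z_0$ and
$Du(x_j,t_j)\to\xi$. Let $y_j\in\partial\Omega$ be nearest to $x_j$, and put
\begin{equation}\label{eq:moving}
z_j=(y_j,t_j),\qquad r_j=|x_j-y_j|,\qquad\bar x=e_n .
\end{equation}
After rescaling, $(x_j,t_j)$ becomes $(\nu(y_j),0)$, which tends to
$(\bar x,0)$. In both cases,
\begin{equation}\label{eq:attained}
\liminf_{j\to\infty}\ \sup_{Q_\rho(\bar x,0)}D_eu_j\ge\xi\cdot e
\qquad\text{for every small }\rho>0 .
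\end{equation}
Let $V$ be a blow-up limit of this sequence.

Fix $k\in(h_E(e),\xi\cdot e)$ and a cylinder $Q^-\Subset G\times(-\infty,0)$.
Choose $\rho$ so small that $Q^+=Q_\rho(\bar x,0)\Subset G\times\R$ begins
strictly after $Q^-$ ends. Choose a cylinder $Q\Subset G\times\R$ over a ball,
with $Q^\pm\Subset Q$. By \eqref{eq:cluster}, \eqref{eq:exposed} and
\eqref{eq:attained}, both $\sup_QD_eu_j$ and $\sup_{Q^+}D_eu_j$ tend to
$\xi\cdot e$. Proposition \ref{prop:harnack} then shows that
$D_eu_j\to\xi\cdot e$ in measure on $Q^-$. By \eqref{eq:cluster} and
\eqref{eq:exposed} again, $Du_j\to\xi$ in measure on $Q^-$. Thus $DV=\xi$ for
$t<0$.

The equation now gives $V_t=0$ for $t<0$. Since $V(0,0)=0$, we conclude from
\eqref{eq:forward} that
\begin{equation}\label{eq:V}
V=\xi\cdot x\qquad\text{in }G\times\R .
\end{equation}
In the interior case, Proposition \ref{prop:flat} shows that $Du_j\to\xi$ in
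$L^\infty(Q_{1/2})$. Hence $\Gamma=\{\xi\}$, as required.

It remains to treat the boundary case. Since $V=\ell_0\cdot x$ on $\partial G$,
we have $\xi=\ell_0+be_n$ for some $b\in\R$. Replacing $u$ by $-u$ if necessary,
we may assume $e\cdot e_n>0$. Let $3d=\dist(\xi,E)$, and let $\lambda,\Lambda,K$
be as in Proposition \ref{prop:bdry} with $\xi_0=\xi$. Let $U$ be a blow-up
limit with the \emph{fixed} centre $z_j=z_0$.

\medskip
\noindent\textbf{Step 3: a Hopf lemma for $U$.}
By \eqref{eq:cluster} and \eqref{eq:exposed}, $D_eU\le\xi\cdot e$. Every point of
$G$ is reached from $\partial G$ by moving in the direction $e$, and
$U=\xi\cdot x$ on $\partial G$. Therefore $U\le\xi\cdot x$ in $G\times\R$. We
claim that either $U=\xi\cdot x$ in $G\times\R$, or there is $\gamma\in(0,d/2]$
such that
\begin{equation}\label{eq:hopf}
U\le(\xi-\gamma e_n)\cdot x+\gamma(|x'|^2+t^2)
\qquad\text{in }G\times\R,\text{ near the origin.}
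\end{equation}

Suppose that the first alternative fails. By \eqref{eq:forward}, the
nonnegative function $\xi\cdot x-U$ is positive at some point with $t<-2$. By
Lemmas \ref{lem:coercive} and \ref{lem:DGNM}(b), it is then positive on
$G\times[-1,1]$. Let $N=(1+n\Lambda)/\lambda$, take $\delta>0$ with
$\delta+N\delta^2\le1$, and set
\[
D=\{|x'|<1,\ 0<x_n<\delta\},\qquad\chi=x_n+Nx_n^2-|x'|^2-t^2 .
\]
On the parabolic boundary of $D\times(-1,1)$ we have $\chi\le1$ where
$x_n=\delta$, and $\chi\le0$ elsewhere. For small $\gamma\in(0,d/2]$, the
function $\psi=\xi\cdot x-\gamma\chi$ thus satisfies $U\le\psi$ on this parabolic
boundary and $|D\psi-\xi|\le2d$ inside. Moreover,
\[
\psi_t-\dv A(D\psi)\ge\gamma\,(-2+2N\lambda-2n\Lambda)=0 .
\]
Lemmas \ref{lem:coercive} and \ref{lem:max} give $U\le\psi$ in $D\times(-1,1)$.
This implies \eqref{eq:hopf}.

\medskip
\noindent\textbf{Step 4: from the fixed centre to moving centres.}
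Let $|\beta-b|\le d/2$, and suppose that
\begin{equation}\label{eq:assume}
U\le(\ell_0+\beta e_n)\cdot x+C(|x|^2+t^2)
\qquad\text{in }G\times\R,\text{ near the origin.}
\end{equation}
We claim that \emph{every} blow-up limit $U'$ at $z_0$ then satisfies
\begin{equation}\label{eq:transfer}
U'\le(\ell_0+\beta e_n)\cdot x\qquad\text{in }G\times\R .
\end{equation}
The same proof gives the corresponding statement for lower bounds.

Fix $0<\eta\le d/(9K)$. Choose $\rho$ so small that \eqref{eq:assume} holds in
$Q_{2\rho}$, with its last term at most $\eta\rho/4$. Let $r=\rho r_j$, where
$r_j$ are the radii that define $U$. For large $j$, \eqref{eq:unif} gives
\[
u\le P_{z_0,\beta}+\tfrac12\eta r\qquad\text{in }Q_{2r}(z_0)\cap\Omega_T .
\]
Fix one such $r$, small enough for Proposition \ref{prop:bdry}. The functions
$g$, $\ell$ and $\nu$ are continuous. So all $z=(y,s)\in S_T$ close enough to
$z_0$ satisfy
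\[
|\ell(z)+\beta\nu(y)-\xi|\le d,\qquad
u\le P_{z,\beta}+\eta r\quad\text{in }Q_r(z)\cap\Omega_T .
\]
For these $z$, Proposition \ref{prop:bdry} yields
\[
u\le P_{z,\beta}+9K\eta\rho'\quad\text{in }Q_{\rho'}(z)\cap\Omega_T,
\qquad\text{for all }\rho'\le r .
\]

Let $z_j'$ and $r_j'$ be the centres and radii that define $U'$. Given $R>0$,
use the last inequality with $z=z_j'$ and $\rho'=Rr_j'$, and let $j\to\infty$. We
obtain
\[
U'\le(\ell_0+\beta e_n)\cdot x+9K\eta R\qquad\text{in }Q_R\cap(G\times\R).
\]
Since $\eta$ and $R$ are arbitrary, \eqref{eq:transfer} follows.

\medskip
\noindent\textbf{Step 5: the conclusion.}
If \eqref{eq:hopf} held, Step 4 with $\beta=b-\gamma$ would give
$V\le(\xi-\gamma e_n)\cdot x$. This contradicts \eqref{eq:V}. Therefore
$U=\xi\cdot x$. Step 4, applied from both sides with $\beta=b$, now shows that
every blow-up limit at $z_0$ equals $\xi\cdot x$.

Let $\xi'\in\Gamma$. Construct a sequence as in \eqref{eq:moving}, with $\xi'$ in
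place of $\xi$. Along a subsequence, $u_j\to\xi\cdot x$ uniformly on
$Q_{1/2}(e_n,0)$. By Proposition \ref{prop:flat}, $Du_j\to\xi$ in
$L^\infty(Q_{1/4}(e_n,0))$. But $(\nu(y_j),0)$ is a Lebesgue point of $Du_j$, it
lies in this cylinder for large $j$, and the value of $Du_j$ there tends to
$\xi'$. Hence $\xi'=\xi$. We have shown that $\Gamma=\{\xi\}$, which completes
the proof of the dichotomy.

In both cases (i) and (ii), $\mathcal K(Du)$ has a limit at $z_0$. A function
with an essential limit at every point has a continuous representative, given by
that limit. This proves the second assertion.

Finally, suppose that (i) holds at $z_0\in S_T$. Since $E$ is closed and convex,
a blow-up limit $U$ satisfies $DU\in E$ a.e. Hence
$\ell_0\cdot\tau=U(\tau,0)-U(0,0)\le h_E(\tau)$ for all $\tau\perp e_n$. This
means that $\ell_0$ belongs to the orthogonal projection of $E$ onto
$\{x_n=0\}$. In other words, the line $Dg(z_0)+\R e_n$ meets $E$.
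\end{proof}

\section{The gradient bound: proof of Theorem \ref{thm:lip}}\label{sec:lip}

We first derive an interior bound. Estimates of this kind are well known for
\eqref{eq:ex1}, see \cite{BDGP2}, and we use the intrinsic scaling of \cite{DB}.
We then apply Proposition \ref{prop:bdry} with steep affine functions.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:lip}}]
\textbf{Step 1: the interior bound.}
We claim that every weak solution in $Q_1$ with $|u|\le M_0$ and
$\|f\|_{L^q(Q_1)}\le M_0$ satisfies
\begin{equation}\label{eq:interior}
\sup_{Q_{1/4}}|Du|\le C(n,q,\A,M_0).
\end{equation}
Test with $u\zeta^p$, where $\zeta$ is a cut-off function, and use
\eqref{eq:pgrowth}. This bounds $\|Du\|_{L^p(Q_{3/4})}$. Let $u_\eps$ be the
approximations of Section \ref{sec:apriori} in $Q_{3/4}$. By Lemma
\ref{lem:approx}(a), $\|Du_\eps\|_{L^p(Q_{3/4})}\le C$. The quantity
$m(r)=\sup_{Q_r}|Du_\eps|$ is finite for $r\le\frac12$.

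Let $\frac14\le r<s\le\frac12$ and $\rho=s-r$. With $C_2\ge4(R_0+1)$ to be
chosen, put
\[
M=\max\big\{m(s),\,C_2\rho^{-(n+2)/2}\big\}.
\]
For $(x_1,t_1)\in Q_r$, define on $Q_1$
\[
v(x,t)=\frac{u_\eps(x_1+\rho x,\,t_1+M^{2-p}\rho^2t)}{M\rho}.
\]
Then $|Dv|\le1$, and $v$ solves the equation with the field
$\tilde A(\xi)=M^{1-p}A_\eps(M\xi)$ and a datum $\tilde f$. A change of variables
gives
\begin{align*}
\|\tilde f\|_{L^q(Q_1)}&\le M^{1-p+(p-2)/q}\rho^\kappa M_0\le M_0/C_2,\\
\|Dv\|_{L^p(Q_1)}^p&\le CM^{-2}\rho^{-n-2}\le C/C_2^2 .
\end{align*}

By \eqref{eq:growth}, $D\tilde A$ is bounded and elliptic on
$\{\frac14\le|\xi|\le1\}$, uniformly in $M$ and $\eps$. So the computation of
Lemma \ref{lem:approx}(c) applies to $v$ with $k=\frac14$. By Lemma
\ref{lem:DGNM}(a), for every unit vector $e$,
\[
\sup_{Q_{1/2}}\phi_{1/4}(D_ev)\le
C\big(\|Dv\|_{L^p(Q_1)}+\|\tilde f\|_{L^q(Q_1)}+\|\tilde f\|_{L^q(Q_1)}^2\big).
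\]
We choose $C_2=C_2(n,q,\A,M_0)$ so large that the right-hand side is at most
$\phi_{1/4}(\frac12)$. Then $|Dv|\le\frac12$ in $Q_{1/2}$. As $(x_1,t_1)$ was
arbitrary,
\[
m(r)\le\tfrac12m(s)+C_2(s-r)^{-(n+2)/2}.
\]
The iteration lemma \cite[Lemma 6.1]{Gi} absorbs the first term on the right and
gives $m(\frac14)\le C$, uniformly in $\eps$. By Lemma \ref{lem:approx}(b),
$Du_\eps\to Du$ in $L^2$ on the set $\{\dist(Du,E)\ge1\}$. This proves
\eqref{eq:interior}.

\medskip
\noindent\textbf{Step 2: linear growth at the boundary.}
Now let $u$ and $0<t_1<t_2<T$ be as in the theorem. Let
$z=(y,s)\in\partial\Omega\times[t_1,t_2]$ and
$b\ge\max\{4R_0,\|Dg\|_{L^\infty}\}$. Put
\[
\xi_0=\ell(z)+b\,\nu(y),\qquad d=b/4 .
\]
Then $\dist(\xi_0,E)\ge3d$, and $b/2\le|\xi|\le3b$ whenever $|\xi-\xi_0|\le2d$.
By \eqref{eq:growth}, and because $p\ge2$ and $d\ge1$, the constants $K$ and
$C_0$ of Proposition \ref{prop:bdry} can be chosen independently of $b$ and $z$.

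Set $\eta=d/(9K)=b/(36K)$. Fix $r\le r_0$ such that $r^2<\min\{t_1,T-t_2\}$ and
$\varpi(r)\le1/(144KC_0)$. This choice does not depend on $b$. Since
$1+|\xi_0|+d\le4b$, condition \eqref{eq:small} holds. Also $b\,\omega(r)\le\eta/4$.
By \eqref{eq:dom}, in $Q_r(z)\cap\Omega_T$ we have
\[
P_{z,b}+\eta r\ge-\|g\|_{L^\infty}-r\|Dg\|_{L^\infty}+\tfrac34\eta r .
\]
We now fix $b$ so large that the right-hand side exceeds $\|u\|_{L^\infty}$.
Proposition \ref{prop:bdry} then applies, and so does its version for lower
bounds, with $-b$ in place of $b$. Thus
\begin{equation}\label{eq:lingrowth}
|u-g(z)|\le C\rho\quad\text{in }Q_\rho(z)\cap\Omega_T,
\qquad\text{for all }\rho\le r,
\end{equation}
with $C$ independent of $z$ and $\rho$.

\medskip
\noindent\textbf{Step 3: the conclusion.}
Let $(x,t)\in\Omega\times(t_1,t_2)$ and
$\rho=\min\{\dist(x,\partial\Omega),r/2\}$. If $\rho<r/2$, let
$y\in\partial\Omega$ be nearest to $x$. Then
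$Q_\rho(x,t)\subset Q_{2\rho}(y,t)\cap\Omega_T$, and \eqref{eq:lingrowth} gives
$\operatorname{osc}_{Q_\rho(x,t)}u\le C\rho$. If $\rho=r/2$, the same inequality
holds because $u$ is bounded. We rescale $Q_\rho(x,t)$ to $Q_1$ and apply
\eqref{eq:interior}. This bounds $|Du|$ near $(x,t)$ by a constant independent of
$(x,t)$.

Hence $Du\in L^\infty(\Omega\times(t_1,t_2))$. Applying Theorem \ref{thm:cont} in
each such cylinder completes the proof.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AP} P. Ambrosio, A. Passarelli di Napoli, \emph{Regularity results for
a class of widely degenerate parabolic equations}, Adv. Calc. Var. 17 (2024).

\bibitem{An} C. A. Antonini, \emph{Local and global $C^{1,\beta}$-regularity for
uniformly elliptic quasilinear equations of $p$-Laplace and Orlicz-Laplace
type}, arXiv:2601.07140.

\bibitem{AS} D. G. Aronson, J. Serrin, \emph{Local behavior of solutions of
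quasilinear parabolic equations}, Arch. Ration. Mech. Anal. 25 (1967), 81--122.

\bibitem{BDGP1} V. B\"ogelein, F. Duzaar, R. Giova, A. Passarelli di Napoli,
\emph{Higher regularity in congested traffic dynamics}, Math. Ann. 385 (2023).

\bibitem{BDGP2} V. B\"ogelein, F. Duzaar, R. Giova, A. Passarelli di Napoli,
\emph{Gradient regularity for a class of widely degenerate parabolic systems},
SIAM J. Math. Anal. 56 (2024).

\bibitem{Br} L. Brasco, \emph{Global $L^\infty$ gradient estimates for solutions
to a certain degenerate elliptic equation}, Nonlinear Anal. 74 (2011), 516--531.

\bibitem{BCS} L. Brasco, G. Carlier, F. Santambrogio, \emph{Congested traffic
dynamics, weak flows and very degenerate elliptic equations}, J. Math. Pures
Appl. 93 (2010), 652--671.

\bibitem{CF} M. Colombo, A. Figalli, \emph{Regularity results for very
degenerate elliptic equations}, J. Math. Pures Appl. 101 (2014), 94--117.

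\bibitem{DB} E. DiBenedetto, \emph{Degenerate Parabolic Equations}, Springer,
1993.

\bibitem{Gi} E. Giusti, \emph{Direct Methods in the Calculus of Variations},
World Scientific, 2003.

\bibitem{GWZ} T. Guan, L. Wang, C. Zhou, \emph{Boundary $C^{1,\alpha}$
regularity of the $p$-Laplace system}, arXiv:2612.23646.

\bibitem{Kr} N. V. Krylov, \emph{Boundedly inhomogeneous elliptic and parabolic
equations in a domain}, Izv. Akad. Nauk SSSR Ser. Mat. 47 (1983), 75--108.

\bibitem{KM} T. Kuusi, G. Mingione, \emph{Riesz potentials and nonlinear
parabolic equations}, Arch. Ration. Mech. Anal. 212 (2014), 727--780.

\bibitem{LW} D. Li, L. Wang, \emph{Boundary differentiability of solutions of
elliptic equations on convex domains}, Manuscripta Math. 121 (2006), 137--156.

\bibitem{Li1} G. M. Lieberman, \emph{Boundary regularity for solutions of
degenerate elliptic equations}, Nonlinear Anal. 12 (1988), 1203--1219.

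\bibitem{Li2} G. M. Lieberman, \emph{Boundary regularity for solutions of
degenerate parabolic equations}, Nonlinear Anal. 14 (1990), 501--524.

\bibitem{Li3} G. M. Lieberman, \emph{Second Order Parabolic Differential
Equations}, World Scientific, 1996.

\bibitem{Lio} J.-L. Lions, \emph{Quelques m\'ethodes de r\'esolution des
probl\`emes aux limites non lin\'eaires}, Dunod, 1969.

\bibitem{Mo} C. Mooney, \emph{Minimizers of convex functionals with small
degeneracy set}, Calc. Var. Partial Differential Equations 59 (2020).

\bibitem{SV} F. Santambrogio, V. Vespri, \emph{Continuity in two dimensions for
a very degenerate elliptic equation}, Nonlinear Anal. 73 (2010), 3832--3841.

\bibitem{Sa} O. Savin, \emph{Small perturbation solutions for elliptic
equations}, Comm. Partial Differential Equations 32 (2007), 557--578.

\bibitem{St} M. Strunk, \emph{Gradient regularity for widely degenerate
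parabolic equations}, preprint, 2025.

\bibitem{Tr} N. S. Trudinger, \emph{Pointwise estimates and quasilinear
parabolic equations}, Comm. Pure Appl. Math. 21 (1968), 205--226.

\bibitem{Ts} S. Tsubouchi, \emph{Continuous differentiability of a weak solution
to very singular elliptic equations involving anisotropic diffusivity}, Adv.
Calc. Var. 17 (2024).

\end{thebibliography}
\end{document}
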